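\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{From $W$ bosons to nuclei:\\ an all-order sum rule for the deuteron correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I derive a sum rule that gives the leading-twist nuclear modification of the deuteron in terms of deep inelastic scattering on hydrogen and deuterium and of forward $W$ production on protons. It needs no nuclear wave function, off-shell function or parametrization of the valence quarks. Target mass corrections are removed exactly, and the non-singlet coefficient functions, evolution and threshold logarithms cancel to all orders in $\alpha_s$. The remainder is given explicitly. For benchmark parton distributions, its sea and gluon part shifts the sixth moment of the nuclear correction by about 0.3\%. I also obtain a pointwise version, which determines the free neutron from hydrogen data, and extend the result to heavier nuclei. Small-$x$ quark densities remain an input, and flavor-dependent higher twists are not removed.
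\end{abstract}

\section{Introduction}

Much of what we know about the $d$ quark at large momentum fraction $x$ comes from deep inelastic scattering (DIS) on the deuteron. This entangles two questions. One is how the valence quarks share the proton's momentum, which matters for searches for heavy particles at colliders. The other is how a nucleon changes when it is bound. Accardi \cite{Accardi} stressed that $W$ production on protons separates the two, so that a global fit of parton distribution functions (PDFs) can determine the $d/u$ ratio and the deuteron correction together. He also identified the next task: to combine threshold resummation with target mass, higher-twist and nuclear corrections.

The fits have advanced considerably since then \cite{CJ15,AKP,Cerutti}, most recently with the JAM \cite{JAM} and CJ26 \cite{CJ26} analyses. They share one architecture, made of parametrized PDFs, fixed-order cross sections, a convolution model with fitted off-shell functions, and fitted power corrections. These ingredients can be traded against each other. In CJ26, for example, the power corrections can absorb missing higher orders, and are not fully disentangled from the off-shell function \cite{CJ26proc}. Resummed analyses \cite{Corcella,Bonvini,Westmark} show that higher orders do affect the large-$x$ quarks.

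I will show that the deuteron correction can be obtained without most of this apparatus. Let $\M_p$, $\M_n$ and $\M_D$ be the $N$-th moments of $F_2$ per nucleon, and let $\M_0=(\M_p+\M_n)/2$. Then, at leading twist,
\begin{equation}
R_D(N)\equiv\frac{\M_D}{\M_0}
=\frac{\M_D}{\M_p}\left[1+\frac35\,\A(N)\,(1+\Delta)\right],
\label{main}
\end{equation}
where $\A$ is a weighted $W$ charge asymmetry and $\Delta$ is a remainder from which the large perturbative corrections are absent.

Several ingredients are known. The parton-model connection between the $W$ asymmetry and $F_2^n/F_2^p$ goes back to Berger {\it et al.} \cite{Berger}, and Melnitchouk and Peng \cite{MP} proposed forward $W$ bosons as a probe of $d/u$ free of nuclear corrections. The scale invariance of ratios of non-singlet moments is textbook material. The all-order structure of forward Drell--Yan production is due to Lustermans, Michel and Tackmann \cite{LMT}; see also \cite{DeRos}. What I add, and have not found in the literature, is the observable that turns the parton-model connection into an all-order relation, the control of its remainder, and its inversion in $x$.

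I first express the DIS and $W$ moments through the same proton PDFs, and then combine them into the sum rule. An interlude estimates the remainder. Finally, I turn to the $x$ dependence, the $d/u$ ratio and heavier nuclei.

\section{Proton moments}

I assume the operator product expansion for DIS, collinear factorization for $W$ production \cite{CSS}, and charge symmetry of the free nucleon. Quarks are massless, the $W$ is narrow, and electroweak corrections are left out until Section~4. No model of the deuteron is assumed. I write $f(N)=\int_0^1dx\,x^{N-1}f(x)$, $q^+=q+\bar q$, $\Sigma=\sum_q q^+$, and
\begin{equation}
T=u^+-d^+,\qquad S=u^++d^+ .
\end{equation}

On the DIS side I use the Nachtmann moments \cite{Nachtmann},
\begin{equation}
\M(N,Q^2)=\int dx\,\frac{\xi^{N+1}}{x^3}\,
\frac{3+3(N+1)\omega+N(N+2)\omega^2}{(N+2)(N+3)}\,F_2(x,Q^2),
\end{equation}
with $\omega^2=1+4m^2x^2/Q^2$ and $\xi=2x/(1+\omega)$. Here $m$ is the target mass per nucleon, and $x$ runs up to 2 for the deuteron. For even $N$ these moments project on operators of spin $N$, so their twist-two part has no target mass corrections. Unless stated otherwise, $\M$ denotes this part.

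Charge symmetry removes every isoscalar density from the proton--neutron difference. We can therefore write, to all orders,
\begin{equation}
\M_p-\M_n=\tfrac13\,C\,T(Q),\qquad
\M_p+\M_n=\tfrac59\,C\,S(Q)\,(1+\eps_1),
\label{dis}
\end{equation}
where $C(N,Q)$ is the isovector coefficient function. Graphs with both photons on the line of the incoming $u$ or $d$ (anti)quark are weighted by $e_q^2$. They give the same factor in both equations, and so do not generate $\eps_1$. This term comes from heavier flavors, from the gluon and pure-singlet channels, and from graphs with the photons on different quark lines. The last start at order $\alpha_s^3$ and are proportional to the sum of the quark charges \cite{Larin}. For four flavors,
\begin{equation}
\eps_1=\frac1S\left[\frac25\,s^++\frac85\,c^++\frac{\alpha_s}{4\pi}\,c_g\,g\right]+O(\alpha_s^2),
\label{eps1}
\end{equation}
with $c_g=-2.96,\,-2.82,\,-2.58$ for $N=4,6,8$ \cite{Larin}.

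Evolution to the $W$ mass has the same structure. $T$ evolves with the non-singlet anomalous dimension, and $S$ obeys the same equation with an added source $(2/n_f)(\gamma_{qg}\,g+\gamma_{ps}\Sigma)$. Calling $E$ the non-singlet evolution factor,
\begin{equation}
T(m_W)=E\,T(Q),\qquad S(m_W)=E\,S(Q)\,(1+\eps_2),
\label{evol}
\end{equation}
where $\eps_2$ is due to this source alone.

Now consider $W^\pm$ production at rapidity $y$. With $\tau=m_W^2/s$, the forward proton is probed at $x=\sqrt\tau\,e^{y}$ and the second beam at $\bar x=\tau/x$. After convoluting the partonic cross section with the PDFs of the second beam, factorization reads
\begin{equation}
\sigma^\pm(x)\equiv\frac{d\sigma^\pm}{dy}
=\sum_i\int_x^1\frac{dz}{z}\,k_i^\pm(z,\tau/x)\,f_i(x/z,m_W).
\label{dy}
\end{equation}
At lowest order, $k^+_u$ and $k^-_d$ are a common constant times $\delta(1-z)L^\pm(\bar x)$. For an antiproton beam, in terms of proton densities,
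\begin{equation}
L^+=\sum_{j=d,s,b}|V_{uj}|^2\,q_j ,\qquad
L^-=\sum_{i=u,c}|V_{id}|^2\,q_i .
\end{equation}
For a proton beam, quarks and antiquarks of that beam are interchanged here and below.

To go beyond lowest order, take any cut graph and join each incoming quark line of the amplitude to its partner in the conjugate amplitude. All fermion lines are then closed. QCD vertices conserve flavor, so the two $W$ vertices lie on the same loop, and divide it into an up-type and a down-type arc. I call a graph \emph{direct} if the forward parton is a $u$ quark on the up-type arc (for $W^+$) or a $d$ quark on the down-type arc (for $W^-$).

Exchanging the labels of the two arcs maps the direct $W^+$ graphs one to one onto the direct $W^-$ graphs. For massless quarks it changes nothing but flavor and CKM labels. The second parton can lie on the other arc, on the same arc, or on neither. In the first case the CKM sum builds $L^\pm$, or its antiquark analog $\bar L^\pm$. In the other two it gives unity, up to $|V_{td}|^2\sim10^{-4}$, which I neglect. The direct kernels are therefore
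\begin{equation}
\begin{aligned}
k^+&=c_1\otimes L^++c_2\otimes\bar L^++c_3\otimes u+c_4\otimes\bar u+k_0,\\
k^-&=c_1\otimes L^-+c_2\otimes\bar L^-+c_3\otimes d+c_4\otimes\bar d+k_0,
\end{aligned}
\label{direct}
\end{equation}
with the same $c_i$ and $k_0$ to all orders. The convolutions act on $\bar x$, and $k_0$ contains only flavor-singlet densities.

This suggests dividing each cross section by its own luminosity, $w^\pm(x)=\sigma^\pm(x)/L^\pm(\tau/x)$, and defining
\begin{equation}
\W^\pm(N)=\int_{\sqrt\tau}^1dx\,x^{N-1}w^\pm(x),\qquad
\A(N)=\frac{\W^+-\W^-}{\W^++\W^-}.
\label{wmom}
\end{equation}
These are weighted counts of events with $y>0$. For a reason given below, the $L^\pm$ in the weights are evaluated at the scale $\mu_N^2=m_W^2/N$. Inserting Eq.~\eqref{dy} and exchanging the integrations gives
\begin{equation}
\W^+=\int_0^1\!dx\,x^{N-1}h^+u+X^+,\qquad
\W^-=\int_0^1\!dx\,x^{N-1}h^-d+X^-.
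\label{wh}
\end{equation}
Here $X^\pm$ collect all graphs that are not direct, and
\begin{equation}
h^\pm(x)=\int_0^1dz\,z^{N-1}\,\theta(xz-\sqrt\tau)\,
\frac{k^\pm(z,\bar x)}{L^\pm(\bar x)}\bigg|_{\bar x=\tau/(xz)} .
\label{h}
\end{equation}

\section{Protons and deuterons: One sum rule for both}

The functions $h^\pm$ contain all the radiative corrections to the direct channel. As we now see, their size is irrelevant, and only their difference and their variation with $x$ matter.

Let $\langle\cdot\rangle$ be the average with the positive weight $x^{N-1}u(x,m_W)$. Put $r=d(x)/u(x)$, $\rho=\langle r\rangle=d(N)/u(N)$ and $H=\langle h^+\rangle$. Equation~\eqref{wh} becomes
\begin{equation}
\W^+=H\,u(N)+X^+,\qquad
\W^-=H\,[\,d(N)+u(N)\,\delta\,]+X^-,
\end{equation}
where
\begin{equation}
H\delta=\langle r\,h^-\rangle-\rho\,\langle h^+\rangle
=\big\langle (r-\rho)(h^--\langle h^-\rangle)\big\rangle+\rho\,\langle h^--h^+\rangle .
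\end{equation}
If $s_r$ and $s_h$ are the standard deviations of $r$ and $h^-$, the Cauchy--Schwarz inequality gives
\begin{equation}
|\delta|\le s_r\,\frac{s_h}{|H|}+\rho\,\frac{|\langle h^--h^+\rangle|}{|H|}.
\label{delta}
\end{equation}

Using $u-d=T+\bar d-\bar u$ and $u+d=S-\bar u-\bar d$, we next obtain
\begin{equation}
\W^++\W^-=H\,S(m_W)(1+\eps_3),\qquad
\W^+-\W^-=H\,T(m_W)(1+\eps_4),
\label{wts}
\end{equation}
with all moments at the scale $m_W$ in
\begin{equation}
\eps_3=\frac{u\delta-\bar u-\bar d+(X^++X^-)/H}{S},\qquad
\eps_4=\frac{-u\delta+\bar d-\bar u+(X^+-X^-)/H}{T}.
\label{eps34}
\end{equation}
In the ratio of the two Eqs.~\eqref{wts}, $H$ cancels. Equation~\eqref{evol} brings $T/S$ down to the scale $Q$, and $E$ cancels. Equation~\eqref{dis} converts it to DIS moments, and $C$ cancels. What is left is
\begin{equation}
\frac{\M_p-\M_n}{\M_p+\M_n}=\frac35\,\A\,(1+\Delta),\qquad
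1+\Delta=\frac{(1+\eps_2)(1+\eps_3)}{(1+\eps_1)(1+\eps_4)} .
\label{pn}
\end{equation}
The left side equals $\M_p/\M_0-1$, so this proves Eq.~\eqref{main}. No expansion in $\alpha_s$ or in $1/N$ has been made.

The content of the result lies in what $\Delta$ does not contain. Apart from $\delta$, each of its terms involves a sea quark or gluon of the forward proton, or a graph that starts at order $\alpha_s^2$ or higher. The direct $W$ channel enters only through $\delta$, and both terms of Eq.~\eqref{delta} vanish at lowest order, except for the effect of the cut at $y=0$. Beyond lowest order, Eq.~\eqref{direct} shows that $h^--h^+$ requires an up--down asymmetry of the second beam at small $\bar x$. Equation~\eqref{h} shows that $s_h$ requires the factor $k^-/L^-$ to vary with $\bar x$. A correction that multiplies $k^\pm$ by a common function of $N$ drops out, however large it is.

The threshold logarithms are of this kind. The factorization theorem of Ref.~\cite{LMT}, Eq.~(14), states that for $x\to1$ at fixed $\bar x$, up to power corrections in $1-x$,
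\begin{equation}
\frac{d\sigma}{dx\,d\bar x}=\sum_{ij}\mathcal H_{ij}\int dt\;
f_i\!\left[x\left(1+t/m_W^2\right)\right]\tilde B_j(t,\bar x).
\end{equation}
The hard function $\mathcal H_{ij}$ connects the Born channels only. The beam function $\tilde B_j$ evolves like the quark jet function, and hence independently of $\bar x$ and of flavor. At $\mu^2\sim t$ it equals the PDF $f_j(\bar x,\mu)$ up to corrections without large logarithms.

The $N$-th moment selects $t\sim m_W^2/N=\mu_N^2$. At leading power we thus have $h^\pm=U(N)\,[1+O(\alpha_s(\mu_N))]$, where the common factor $U$ holds every logarithm of $N$ and cancels in $\A$. This is why the luminosities are taken at $\mu_N$. The same theorem shows that forward gluons, and forward quarks that do not enter a Born channel, are suppressed by a power of $N$ in $X^\pm$. Resummation can therefore affect Eq.~\eqref{main} only through the remainder.

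The factors that cancel are not small. For $N=6$ and $\alpha_s=0.25$, the one- and two-loop terms of $C$ are 22\% and 8\% \cite{Larin}, and $E$ is about one half.

The cancellation also helps with power corrections. Equations~\eqref{dis} and \eqref{evol} hold for the isoscalar part of any target, so the twist-two ratio $\M_D/\M_p$ depends on $Q$ only through terms like $\eps_1$ and $\eps_2$. Power corrections that multiply $C$ by a flavor-independent factor, as in the non-singlet renormalon model \cite{DW}, cancel as well. Any further $Q^2$ dependence of the measured ratio is a target-dependent higher twist. It must still be extrapolated away, but it cannot be mimicked by missing orders in $C$ or $E$, or by a twist-two off-shell effect.

\section{Interlude: How large is the remainder?}

The numbers in this section are estimates and play no role in the derivation. I use the Les Houches benchmark PDFs \cite{LH}, whose moments are Euler beta functions:
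\begin{gather}
xu_v=5.107\,x^{0.8}(1-x)^3,\quad xd_v=3.064\,x^{0.8}(1-x)^4,\quad
xg=1.7\,x^{-0.1}(1-x)^5,\nonumber\\
x\bar d=0.194\,x^{-0.1}(1-x)^6,\quad \bar u=(1-x)\bar d,\quad s=\bar s=0.2\,(\bar u+\bar d).
\end{gather}
They are given at $Q^2=2$ GeV$^2$, with $\alpha_s=0.35$ and no charm. I keep this low scale because it maximizes the evolution length. I take four flavors, and a second beam with equal densities of all quarks and antiquarks.

At Born level we then have $X^+/H=\bar d+c+\bar s$ and $X^-/H=\bar u+\bar c+s$. Setting $\delta$ aside, Eq.~\eqref{eps34} gives $\eps_4=2(\bar d-\bar u)/T$ and $(1+\eps_2)(1+\eps_3)=\Sigma(m_W)/[E\,S(Q)]$. The up--down symmetric light sea has dropped out.

At leading logarithmic accuracy, the evolution variable is $\ell=\int d\ln\mu^2\,\alpha_s/2\pi\approx0.26$. With $\Gamma=\gamma_{qq}-\gamma_{gg}$, the singlet equations are
\begin{equation}
\frac{d}{d\ell}\frac{\Sigma}{E}=\gamma_{qg}\frac gE,\qquad
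\frac{d}{d\ell}\frac gE=-\Gamma\frac gE+\gamma_{gq}\frac{\Sigma}{E}.
\end{equation}
I solve the second at constant $\Sigma/E$ and insert the result in the first. Together with Eq.~\eqref{eps1}, this gives, to first order in the small terms,
\begin{equation}
\Delta\simeq-\frac{2(\bar d-\bar u)}{T}+\frac35\frac{s^+}{S}
+\gamma_{qg}\frac{g\,I_1+\gamma_{gq}\Sigma\,I_2}{S}
-\frac{\alpha_s}{4\pi}\frac{c_g\,g}{S},
\label{budget}
\end{equation}
where $I_1=(1-e^{-\Gamma\ell})/\Gamma$ and $I_2=(\ell-I_1)/\Gamma$. I have omitted the gluon channel of $W$ production, which is analogous to the last term but comes with the smaller coupling $\alpha_s(m_W)$.

\begin{table}[tbh]
\centering
\begin{tabular}{lrrr}
\hline
$N$ & 4 & 6 & 8\\
\hline
$T/S$ & 0.49 & 0.59 & 0.65\\
$g/S$ & 0.195 & 0.102 & 0.064\\
$\gamma_{qg}$ & 0.733 & 0.524 & 0.411\\
$\gamma_{gq}$ & 0.489 & 0.279 & 0.196\\
$\Gamma$ & 4.14 & 5.72 & 6.74\\
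\hline
Light sea asymmetry (\%) & $-1.78$ & $-0.90$ & $-0.52$\\
Strangeness (\%) & 0.61 & 0.24 & 0.12\\
Singlet evolution (\%) & 3.16 & 1.04 & 0.49\\
DIS gluon channel (\%) & 1.60 & 0.80 & 0.46\\
\hline
$\Delta$ (\%) & 3.6 & 1.2 & 0.55\\
Effect on $R_D$ (\%) & 0.8 & 0.3 & 0.15\\
\hline
\end{tabular}
\caption{Inputs to Eq.~\eqref{budget}, its four terms, and their total effect.}
\label{tab}
\end{table}

The results are in Table~\ref{tab}. Since $\Delta$ reaches $R_D$ with a factor $3\A/(5+3\A)\approx1/4$, neglecting it altogether costs about 0.3\% at $N=6$. It can also be calculated and included, which needs only a rough knowledge of the gluon and the sea.

The term $\delta$ is controlled by Eq.~\eqref{delta}, which also covers errors in the luminosities used as weights. A shift $d\rho$ changes $R_D$ by the fraction $-3\,d\rho/[(1+\rho)(4+\rho)]\approx-0.6\,d\rho$ at $N=6$, where $\rho\approx0.25$. The benchmark valence quarks have $s_r\approx0.09$, so each per cent of spread in $h^-$ costs at most about 0.06\%.

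The ratio $\kappa=L^+/L^-$ matters more, with a 2\% error costing 0.3\%. At the Tevatron it is needed mainly for $\bar x$ between 0.002 and 0.01, and should be taken from a fit without deuteron data.

Finally, QED evolution distinguishes $u$ from $d$. It multiplies $\rho$ by $\exp[-\frac{\alpha}{2\pi}(e_u^2-e_d^2)(\gamma_{qq}/C_F)\ln(m_W^2/Q^2)]$, a known correction of 0.15\% to $R_D(6)$. For comparison, the errors on the last three bins of the D0 asymmetry \cite{D0} correspond to 0.3--0.5\% in $R_D$.

\section{Large-$x$ PDFs and nuclei}

I now drop the remainder. That is, I keep only valence quarks in the direct channel, and take $k^\pm/L^\pm$ to be a common function of $z$. Let $G=F_2/x$ at twist two, and let $\hat u=C\otimes u$ and $\hat d=C\otimes d$ at the scale $Q$. Then
\begin{equation}
G_p=\tfrac19(4\hat u+\hat d),\quad G_0=\tfrac5{18}(\hat u+\hat d),\quad
w^+=K\otimes\hat u,\quad w^-=K\otimes\hat d,
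\end{equation}
with a single kernel whose moments are $K(N)=HE/C$. Define
\begin{equation}
P=4w^++w^-,\qquad A=\frac{w^+-w^-}{w^++w^-},\qquad \varphi=\frac1{1+\frac35A}.
\end{equation}
Since $\varphi P=\frac52(w^++w^-)$, we have $P=9K\otimes G_p$ and $\varphi P=9K\otimes G_0$. Convolutions commute, so $K$ can be eliminated:
\begin{equation}
P\otimes G_0=(\varphi P)\otimes G_p .
\label{cross}
\end{equation}

Everything in Eq.~\eqref{cross} except $G_0$ comes from hydrogen data. In the variable $v=\ln(1/x)$ it is a Volterra equation, so its solution at $x$ involves only data at larger momentum fractions. The solution is unique. Indeed, Titchmarsh's theorem \cite{Titchmarsh} says that if a convolution of integrable functions vanishes on $[0,v_0]$, the factors vanish on intervals $[0,v_1]$ and $[0,v_2]$ with $v_1+v_2\ge v_0$. As $P$ is nonzero arbitrarily close to $v=0$, the difference of two solutions vanishes on all of $[0,v_0]$. This determines $G_n=2G_0-G_p$, and with it the deuteron correction point by point.

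The inversion can be explicit. Suppose that $G_p\propto v^{\nu}e^{-\beta v}$, $P\propto v^{\nu'}e^{-\beta v}$, and $\varphi=\sum_k\varphi_kv^k$ is a polynomial. Euler's beta integral gives
\begin{equation}
\frac{G_0}{G_p}=\sum_k\varphi_k\,\frac{(\nu'+1)_k}{(\nu+1)_k}\,v^k ,
\end{equation}
where $(\cdot)_k$ is the rising factorial. All of perturbation theory has been replaced by two measurable exponents. The value at $x=1$ passes unchanged from the collider to DIS, and errors in $\varphi_k$ are amplified only as the power $k^{\nu'-\nu}$.

The D0 measurement \cite{D0} provides the asymmetry but not the separate spectra. This fixes $A=(\sigma^+-\kappa\sigma^-)/(\sigma^++\kappa\sigma^-)$, which is nearly enough. Taking moments of $K\otimes G_0=\varphi\,(K\otimes G_p)$ gives
\begin{equation}
\frac{\M_0}{\M_p}=\int_0^1dx\,\frac{x^{N-1}G_p(x)}{\M_p}
\int_0^1dz\,\frac{z^{N-1}K(z)}{K(N)}\;\varphi(xz),
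\label{asym}
\end{equation}
where I neglect the region below the cut.

Suppose now that $K\ge0$. This holds for leading-logarithmic evolution, whose splitting function is positive for $z<1$; beyond that accuracy it is an assumption. Suppose also that $A$ grows with rapidity, as the measured asymmetry does, and that $|d\varphi/dy|\le\lambda$. Both weights in Eq.~\eqref{asym} are then probability distributions, and $0\le\varphi(xz)-\varphi(x)\le\lambda\ln(1/z)$. Hence
\begin{equation}
0\le\frac{\M_0}{\M_p}-\frac1{\M_p}\int_0^1dx\,x^{N-1}G_p\,\varphi
\le-\lambda\,\frac{\partial\ln K(N)}{\partial N}.
\end{equation}
The left inequality bounds $R_D$ from above without a perturbative kernel, and the right one limits what the kernel can add. The last two D0 bins suggest $\lambda\approx0.19$. For $N=6$ and $Q^2\approx10$ GeV$^2$, leading-logarithmic evolution gives $-\partial_N\ln K\approx0.075$, so the window is about 2\% wide.

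Positivity of $K$ also constrains $d/u$. If $\hat d\ge r_0\hat u$ for all $x\ge x_0$, then $w^-\ge r_0w^+$ there, and the cross sections integrated over this range obey $\sigma^-\ge r_0\sigma^+/\kappa_{\max}$. The last D0 bin covers $x\ge0.61$ up to the kinematic limit, and has asymmetry $0.7724\pm0.0114$. Therefore
\begin{equation}
\inf_{x\ge0.61}\frac{\hat d}{\hat u}\le(0.128\pm0.007)\,\kappa_{\max},
\end{equation}
where $\kappa_{\max}$, the largest value of $\kappa$ in the bin, is close to one. If the ratio does not turn upward, its limit at $x=1$ is below $0.14\,\kappa_{\max}$ at 95\% confidence. This is tighter than the bound of about 0.3 in Ref.~\cite{Accardi}. It is not tighter than the CJ15 extrapolation, $0.09\pm0.03$ \cite{CJ15}, but it uses neither a functional form nor deuteron data.

Lastly, Eq.~\eqref{pn} does not involve the deuteron, so it supplies the free-nucleon baseline for any nucleus. For proton fraction $\zeta$ and per-nucleon moments $\M_{\rm nuc}$,
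\begin{equation}
\frac{\M_{\rm nuc}}{\zeta\M_p+(1-\zeta)\M_n}
=\frac{\M_{\rm nuc}}{\M_p}\;
\frac{5+3\A(1+\Delta)}{5+3(2\zeta-1)\A(1+\Delta)} .
\end{equation}
At large $x$, nuclear modifications can thus be quoted against a baseline that was not itself extracted from a nucleus.

\section{Concluding remarks}

The comparison of $W$ production with deuteron DIS, so far carried out within fixed-order global fits, can be cast as a relation between measured moments. In this form it needs no nuclear model, treats the target mass exactly, and includes threshold resummation in the dominant channel to all orders. It also gives the fits an external test, since their wave function and off-shell function must together reproduce Eq.~\eqref{main}.

I have not extracted $R_D$ from data, and the accuracy estimates of Section~4 rest on benchmark PDFs. An extraction needs the small-$x$ luminosities, and moments of $F_2^p$ and $F_2^D$ at enough values of $Q^2$ to remove the target-dependent higher twists. Jefferson Lab and the Electron-Ion Collider can provide the latter. On the collider side, it would be enough to publish the weighted yields of Eq.~\eqref{wmom} for a few values of $N$.

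\end{document}
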